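# Exact Staffing and Jointly Optimal Routing for Strategic Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalakrishnan, Doroudi, Ward and Wierman studied an $M/M/N$ queue whose servers choose their speeds by weighing idle time against effort. They found the optimal staffing level up to $o(\lambda)$, where $\lambda$ is the arrival rate, for symmetric equilibria and routing based on the order in which servers become idle. We remove both restrictions and sharpen the error term.

Under their routing policies, we show that every pure equilibrium is symmetric when $N\ge6$, and that this fails for each $N$ from 2 to 5. For all large $\lambda$ we find the exact optimal staffing level, over all pure, mixed and correlated equilibria. We then optimize over all non-idling routing policies as well. The minimum cost equals an explicit linear term plus an explicit square-root term, up to a bounded error. A square-root staffing rule with a simple priority policy comes within a constant of this minimum.

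## 1. Introduction.

A manager who sets staffing and routing also decides how much rest each employee gains by working faster. Gopalakrishnan, Doroudi, Ward and Wierman [7] turned this observation into a game among the servers of an $M/M/N$ queue. Their main theorem [7, Theorem 8] says that, with linear staffing and waiting costs, the optimal staffing level is $\lambda/a^\star+o(\lambda)$. The constant $a^\star$ is determined by the cost of effort. The resulting system is quality-driven: every server idles for a non-vanishing fraction of the time.

That theorem considers only symmetric equilibria, and only idle-time-order-based routing, such as Random or Longest Idle Server First. Its authors expect asymmetric equilibria to exist and ask whether they perform better. They also pose the joint routing and staffing problem for policies that can use the service rates. *Our aim is to solve the staffing problem without either restriction, and with an error that does not grow with the system.*

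### 1.1. Contributions of this paper.

*Symmetry of equilibria (Section 3):* Under idle-time-order-based routing with at least six servers, there are at most two pure equilibria, and they are symmetric. This holds for every arrival rate and every effort cost in the model. The number six cannot be lowered (Theorem 1).

*Exact staffing (Section 4):* For the same policies and large $N$, we find the exact range of arrival rates for which any equilibrium exists. This gives the optimal staffing level for every large $\lambda$, and the optimal cost up to an exponentially small error (Theorem 2).

*Joint routing and staffing (Section 5):* Over all staffing levels, all non-idling routing policies and all equilibria, we determine the minimum cost up to $O(1)$ (Theorem 3). The design that attains this precision operates in the quality-and-efficiency-driven (QED) regime. Quality-driven staffing is therefore a consequence of restricting the routing policy.

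### 1.2. Related work.

For servers of fixed speed, the QED regime was identified by Halfin and Whitt [9]. Borst, Mandelbaum and Reiman [2] proved the asymptotic optimality of square-root staffing, and [11] refined their result. Theorem 3 is a counterpart for strategic servers.

Several papers build on [7]. Armony, Roels and Song [1] prove existence of an equilibrium without an exogenous stability constraint. Zhong, Gopalakrishnan and Ward [15] study symmetric equilibria with finite buffers and payments. Zhan and Ward [14] design staffing, routing and payment together. Gopalakrishnan [6] compares pooled and dedicated queues under a family of rate-based policies.

The closest later work is that of Büke, dos Reis and Platonov [3]. They characterize limiting equilibria of heterogeneous servers under generalized random routing, and show that the QED regime can be optimal when servers are sufficiently averse to low idleness. We keep the linear utility of [7], work with exact equilibria of the finite game, and obtain the QED regime through routing.

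We borrow two ideas. The first is that routing toward slow servers encourages effort [7]. The second is to sustain a target capacity by treating a server unfavorably when she falls below it, as in the demand-allocation rules of [4].

## 2. Model and notation.

We use the model of [7]. Jobs arrive in a Poisson stream of rate $\lambda$ and wait in one queue. Server $i\in\{1,\dots,N\}$ chooses an exponential service rate $\mu_i>a:=\lambda/N$ and receives utility
$$U_i(\boldsymbol\mu)=I_i(\boldsymbol\mu)-c(\mu_i),$$
where $I_i$ is her steady state idle probability. The effort cost $c$ is strictly increasing and convex on $(0,\infty)$, with $c'''\ge0$. Set
$$h(\mu)=\mu c'(\mu),\qquad \chi=h^{-1},\qquad a^\dagger=\chi(1).$$
With $h(0)=0$, the function $h$ is a convex increasing bijection of $[0,\infty)$.

A *routing policy* sends each arrival to an idle server whenever there is one, without preemption. It may use the rates, the servers' identities, the past and randomization. We require only that it yield a steady state for each $\boldsymbol\mu$, depending measurably on $\boldsymbol\mu$.

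An *equilibrium* is a random vector $\boldsymbol\mu\in(a,\infty)^N$ such that, almost surely, each $\mu_i$ maximizes
$$m\mapsto\mathbb E[U_i(m,\boldsymbol\mu_{-i})\mid\mu_i]\quad\text{over }m>a.$$
This is a correlated equilibrium. It includes mixed Nash equilibria and *pure* equilibria, in which $\boldsymbol\mu$ is deterministic. Its cost to the manager is
$$c_SN+c_W\,\mathbb E L(\boldsymbol\mu),$$
where $c_S,c_W>0$ and $L$ is the mean queue length, that is, $\lambda$ times the mean wait.

Write $x_i=\mu_i/\lambda>1/N$ and $s=\sum_ix_i-1>0$. Conservation of flow gives, under every policy,
$$\sum_i x_iI_i=s.\tag{1}$$
We write $C_N(u)$ for the Erlang C delay probability with $N$ servers and utilization $u$. Unless stated otherwise, implied constants depend only on $c$, $c_S$ and $c_W$.

## 3. Equilibria under idle-time-order-based routing.

All idle-time-order-based policies have the same steady state as Random routing [7, Theorem 9], which was computed in [8]. Up to normalization, an empty queue with idle set $S$ has weight $|S|!\prod_{i\in S}x_i$. A queue of length $k\ge1$ has weight $(1+s)^{-k}$.

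Put $Q=1/s$ and
$$W=\int_0^\infty e^{-t}\prod_l(1+x_lt)\,dt,\qquad Z=W+Q.$$
Then $Z$ is the normalizing constant. Write $W=A_i+x_iB_i$, where $A_i$ and $B_i$ do not depend on $x_i$. Let $\partial_i=\partial/\partial x_i$ and $D_i=x_i\partial_iI_i$. Server $i$'s first order condition is $D_i=h(\mu_i)$.

**Lemma 1.** *Under any idle-time-order-based policy:*

*(a) $I_i=x_iB_i/Z$ and $D_i=I_i(1-I_i+x_iQ^2/Z)$.*

*(b) If $x_i\ge x_j$, then $I_j\le I_i\le(x_i/x_j)I_j$ and $x_j(1-I_j)\le x_i(1-I_i)$.*

*(c) $0<D_i<1$ and $D_i\le I_i(1-I_i)+(\mu_i/a)^2/N$.*

When all rates equal $\mu$ and $u=a/\mu$, the first order condition becomes
$$h(\mu)=u\left(1-u+\frac{C_N(u)}N\right).\tag{2}$$

In an asymmetric equilibrium, a faster server must gain at least as much from extra speed as a slower one. This can happen in heavy traffic. The next lemma shows that, with six or more servers, it is incompatible with the slowest server's second order condition.

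**Lemma 2.** *Let $N\ge6$, let $j$ be a slowest server, and suppose $x_i>x_j$. Put*
$$\Delta=\frac{\partial_iI_i-\partial_jI_j}{x_i-x_j}.$$
*If $\Delta\ge0$, then $\partial_j^2I_j>\Delta$.*

**Theorem 1.** *Fix any $\lambda>0$ and any idle-time-order-based policy.*

*(i) If $N\ge6$, every pure equilibrium is symmetric.*

*(ii) If $2\le N\le5$, some effort cost satisfying the assumptions of Section 2 admits an asymmetric pure equilibrium.*

*(iii) For every $N$, there are at most two symmetric pure equilibria.*

Part (iii) was observed numerically in [7]. A footnote there notes that it would follow from a convexity property of the Erlang C formula, and we prove that property.

## 4. Exact staffing.

In our notation, the constant of [7] is
$$a^\star=\max_{0\le u\le1}u\,\chi\big(u(1-u)\big).$$
Solving (2) for $\lambda=Nu\mu$ suggests a finite-system version:
$$\Lambda_N=N\max_{0\le u\le1}u\,\chi\!\left(u\Big(1-u+\frac{C_N(u)}N\Big)\right).$$
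Although it comes from symmetric profiles, $\Lambda_N$ is the exact limit for equilibria of every kind.

**Theorem 2.** *There are $N_0$ and $\gamma>0$ such that the following hold under every idle-time-order-based policy.*

*(i) For $N\ge N_0$, we have $0<\Lambda_N-a^\star N\le e^{-\gamma N}$.*

*(ii) For $N\ge N_0$ and every $\lambda>0$, an equilibrium exists if and only if $\lambda\le\Lambda_N$. In that case a symmetric pure equilibrium exists.*

*(iii) For all large $\lambda$, the unique optimal staffing level is*
$$N^\lambda=\min\{N:\Lambda_N\ge\lambda\}.$$
*The optimal cost lies between $c_SN^\lambda$ and $c_SN^\lambda+e^{-\gamma\lambda}$.*

In particular, the optimal staffing level is exactly $\lceil\lambda/a^\star\rceil$ outside a set of arrival rates of finite Lebesgue measure. For large $\lambda$ in that set, it is one less.

The theorem also settles the window $N-\lambda/a^\star\in[-3,0)$, in which [7, Theorem 7] leaves the existence of a symmetric equilibrium undecided.

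## 5. Joint routing and staffing.

Let $C^{\rm opt}(\lambda)$ be the infimum of the cost over all $N$, all routing policies and all equilibria.

### 5.1. An estimate valid for every routing policy.

General policies have no product form, so we work with balance relations. Let $X$ be $N$ minus the number of jobs in the system. Server $i$ becomes idle at rate $\mu_i(\mathbb P(X\ge0)-I_i)$ and stops being idle at rate at most $\lambda I_i$. Hence
$$I_i\ge\frac{\mu_i}{\lambda+\mu_i}\,\mathbb P(X\ge0),\tag{3}$$
with equality if she receives every arrival that finds her idle. This limits how severely any policy can penalize her.

For a rate vector, define
$$\beta=s\sqrt N,\qquad V=\sum_i(Nx_i-1-s)^2,\qquad \delta=N^{-1/2}+N^{-1/4}\sqrt V.$$
Thus $\beta$ measures spare capacity and $V$ measures asymmetry. Since $\mathbb P(X=-k)=(1+s)^{-k}\mathbb P(X=0)$ for $k\ge0$,
$$L=\sqrt N\,\mathbb P(X\le0)/\beta.\tag{4}$$
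The Halfin–Whitt delay function is
$$\alpha(\beta)=\frac1{1+\beta M(\beta)},\qquad M(\beta)=\int_0^\infty e^{\beta t-t^2/2}\,dt.$$

**Lemma 3.** *Fix $\beta_1>0$. For every $N$, every routing policy and every rate vector with $\beta\le\beta_1$,*
$$\mathbb P(X\le0)=\alpha(\beta)+O(\delta),\qquad \mathbb P(X\ge0)=1-\alpha(\beta)+O(\delta).$$
*The implied constants depend only on $\beta_1$.*

### 5.2. A square-root rule with a bounded optimality gap.

Put $R=\lambda/a^\dagger$ and $\kappa=(a^\dagger)^2c''(a^\dagger)$. Define
$$Y(\beta)=\frac{(1+\kappa/2)\beta^2+1-\alpha(\beta)}{(1+\kappa)\beta},\qquad K=\min_{\beta>0}\left\{c_SY(\beta)+c_W\frac{\alpha(\beta)}\beta\right\}.$$
The expression in braces tends to infinity at both ends of $(0,\infty)$, so it has a minimizer $\beta^\circ$.

The *target policy* with target $\mu^\circ$ sends an arrival to a random idle server whose rate is below $\mu^\circ$, if there is one. Otherwise it picks a random idle server.

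**Theorem 3.** *As $\lambda\to\infty$,*
$$C^{\rm opt}(\lambda)=c_SR+K\sqrt R+O(1).$$
*Moreover, there is a constant integer $k_0$ with the following property. For large $\lambda$, set*
$$N=\big\lceil R+Y(\beta^\circ)\sqrt R\big\rceil+k_0,\qquad \mu^\circ=\frac\lambda N\Big(1+\frac{\beta^\circ}{\sqrt N}\Big).$$
*Then $(\mu^\circ,\dots,\mu^\circ)$ is a strict pure equilibrium under the target policy, and its cost is $C^{\rm opt}(\lambda)+O(1)$.*

In this design the delay probability tends to $\alpha(\beta^\circ)\in(0,1)$. The term $1-\alpha(\beta)$ in $Y$ accounts for the idle time in (3), which no policy can take away from a server who slows down.

**Example.** Let $c(\mu)=\mu$ and $c_S=c_W=1$. Then $a^\star=4/27$, so idle-time-order-based routing costs $6.75\lambda+O(1)$. For general routing, $a^\dagger=1$, $\kappa=0$ and $K=\min_\beta(\beta+1/\beta)=2$. The optimal cost is therefore $\lambda+2\sqrt\lambda+O(1)$. The design of Theorem 3 uses $\lambda+(2-\alpha(1))\sqrt\lambda+O(1)$ servers, where $2-\alpha(1)\approx1.777$.

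## 6. Concluding remarks.

The two restrictions in the staffing theorem of [7] have very different effects. Restricting to symmetric equilibria does not change the optimal staffing of a large system under idle-time-order-based routing. Under optimal routing it loses at most a constant. Restricting the routing policy changes both the leading term of the cost and the operating regime.

We have not identified the bounded term in Theorem 3. Its constants also depend on the model's requirement that $\mu_i>\lambda/N$, which limits how much effort a deviating server can save. Finally, the target policy assumes that the manager observes the rates and knows the effort cost.

---

# Technical Appendix

The proofs follow the order of the statements. Throughout, $b=\sqrt{\pi/2}$.

## PROOFS FROM SECTION 3

For two distinct servers $i,j$, put
$$G_k=\int_0^\infty t^ke^{-t}\prod_{l\ne i,j}(1+x_lt)\,dt.$$
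Then $A_i=G_0+x_jG_1$ and $B_i=G_1+x_jG_2$, and the same holds with $i$ and $j$ exchanged.

### Proof of Lemma 1.

Since $\int_0^\infty t^ke^{-t}dt=k!$, the states in which server $i$ is idle have total weight $x_iB_i$. Using $\partial_iZ=B_i-Q^2$, we obtain
$$\partial_iI_i=B_i(A_i+Q+x_iQ^2)/Z^2,\tag{5}$$
which gives (a).

Part (b) follows from $B_i\le B_j$ and the identities
$$ZI_i=x_iG_1+x_ix_jG_2,\qquad Zx_i(1-I_i)=x_i(G_0+Q)+x_ix_jG_1.$$

For (c), put $\xi=x_iI_i/s$, which is at most 1 by (1). Since $Q/Z\le1-I_i$,
$$D_i=I_i(1-I_i)+\xi Q/Z\le(1-I_i)(I_i+\xi)<1.$$
By (b), $x_jI_j\ge(a/\mu_i)^2x_iI_i$ for every $j$. Summing over $j$ gives $\xi\le(\mu_i/a)^2/N$. ∎

### Proof of Lemma 2.

*Step 1: Two identities.* Write $y=x_j$ and $r=G_2/G_1$. Subtracting two instances of (5) gives
$$Z^2\Delta=G_1(Q^2-B_j)-G_2(Q+A_i).$$
Differentiating (5) gives
$$Z^3\partial_j^2I_j=2B_j\big[(Q^2-B_j)(A_j+Q+yQ^2)-yQ^3Z\big].$$
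Substitute $Z=Q(1+sW)$, $yB_j=ZI_j$ and $A_j+Q=Z(1-I_j)$. The result is
$$\Delta=\frac{G_1\Psi}{(1+sW)^2},\qquad \partial_j^2I_j=\frac{2B_jH}{(1+sW)^2},\tag{6}$$
where
$$\Psi=1-rs-(B_j+rA_i)s^2,\qquad H=1-2I_j-\frac{yW}{1+sW}-\frac{s(1+sW)I_j(1-I_j)}y.$$
Assume $\Psi\ge0$. Since $B_j=G_1(1+x_ir)$, we must show that $H>\Psi/(2(1+x_ir))$.

*Step 2: Comparison with critical load.* A superscript $0$ denotes a value at $x_1=\dots=x_N=1/N$. Put $\omega=W^0$.

By (1), we have the polynomial identity $\sum_lx_l^2B_l=1+sW$. Hence $B^0=N$ and $A^0=\omega-1$. Integration by parts gives $A^0=1+(N-1)G_0^0/N$. It follows that
$$G_1^0=\frac{N(N+1-\omega)}{N-1},\qquad G_2^0=\frac{N^2(\omega-2)}{N-1},\qquad r^0=\frac{N(\omega-2)}{N+1-\omega}.\tag{7}$$

Raising $x_l$ from $1/N$ multiplies the integrands of the $G_k$ by an increasing function of $t$, so $r\ge r^0$. Also $A_i\ge A^0$. Since $B_j$ has nonnegative coefficients and $y\le(1+s)/N$,
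$$B_j\ge N+G_2^0\sum_{l\ne j}(x_l-1/N)\ge N+N(\omega-2)s.$$
Therefore
$$0\le\Psi\le\psi:=1-r^0s-\big(N+r^0(\omega-1)\big)s^2-N(\omega-2)s^3,$$
and
$$\frac1{1+x_ir}\le\frac1{1+r^0/N}=1-\frac{\omega-2}{N-1}=:\theta.$$
It suffices to show $H>\theta\psi/2$.

The arithmetic–geometric mean inequality gives
$$W\le W_N(s):=\sum_{k=0}^N\frac{N!}{(N-k)!}\Big(\frac{1+s}N\Big)^k.$$
The function $1/W_N$ is the Erlang loss probability, which is convex in the service rate [10], and hence in $s$. So it lies above its tangent lines. The polynomial identity above gives $W_N'=N(1+sW_N)/(1+s)^2$.

*Step 3: Numerical bounds.* Put $n=\min(N,7)$, $\tau=\sqrt{n/N}$ and $z=s/\tau$. We claim that
$$\psi\le P(z),\qquad z\le\bar z,\qquad\theta\le\bar\theta,\qquad\frac1{\tau W}\ge\ell(z),$$
with the following values.

| $n$ | $P(z)$ | $\bar z$ | $\bar\theta$ | $\ell(z)$ |
|---|---|---|---|---|
| 6 | $1-3.301z-15.16z^2-10.64z^3$ | $0.165$ | $0.6452$ | $0.25755-0.33z$ |
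| 7 | $1-3.3z-16.8z^2-13.8z^3$ | $0.16$ | $1-0.28\tau$ | $0.248-0.432z$ |

In both rows $P(\bar z)<0$, so the second claim follows from the first.

For $N=6$, we have $\omega=1223/324$ and $r^0=690/209$, which give $P$ and $\bar\theta$. Also $W_6(0.165)=4.92341\ldots$. At that point $1/W_6$ exceeds $0.2031$ and has slope below $-0.33$. The tangent there gives $\ell$.

For $N\ge7$, put $\nu=\sqrt N$. Ramanujan's estimate, proved in [5], states that
$$\omega=\frac{N!\,e^N}{2N^N}+\frac23-\frac4{135(N+k)}\quad\text{for some }k\in[2/21,\,8/45].$$
By [13], the first term lies between $b\nu e^{1/(12N+1)}$ and $b\nu e^{1/(12N)}$. Thus
$$b\nu+2/3\le\omega\le b\nu+0.71.$$
The lower bound and $(b^2-4/3)\nu\ge b/3$ give $r^0\ge b\nu$. We then have $r^0(\omega-1)\ge1.4N$ and $\omega-2\ge0.749\nu$. These three inequalities give $P$ and $\bar\theta$.

Finally, $v:=\tau\omega$ lies in $[3.3,\,4.026]$. The tangent at $s=0$ gives $1/(\tau W)\ge1/v-7z/v^2$. The right side decreases in $v$ on this interval, which gives $\ell$.

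*Step 4: Reduction to one variable.* By (1) and Lemma 1(b), $I_j\le s/(1+s)<1/2$. Put $\eta=Ny\in[1,1+z]$ and write $\ell=\ell(z)$. Step 3 yields
$$H-\frac{\theta\psi}2\ge\frac{1-\tau z}{1+\tau z}-\frac{\eta\tau}{n(\ell+z)}-\frac{nz^2(\ell+z)}{\eta\ell(1+\tau z)^2}-\frac{\bar\theta P(z)}2.\tag{8}$$
On $[0,\bar z]$, both rows satisfy
$$\frac1{n(\ell+z)}\ge0.42,\qquad \frac{nz^2(\ell+z)}\ell\le0.34.$$
For $n=7$, the $\tau$-derivative of the right side of (8) is therefore at most $-0.42+2(0.16)(0.34)+0.14<0$. So we may set $\tau=1$, as is already the case for $n=6$.

The same two bounds show that the right side then decreases in $\eta$. Setting $\eta=1+z$ gives
$$H-\frac{\theta\psi}2\ge\frac{1-z}{1+z}-T_1-T_2-\frac{\bar\theta P(z)}2,\tag{9}$$
where $\bar\theta=0.72$ for $n=7$, and
$$T_1=\frac{1+z}{n(\ell+z)},\qquad T_2=\frac{nz^2(\ell+z)}{\ell(1+z)^3}.$$

*Step 5: Positivity.* On $[0,\bar z]$ we have $(1-z)/(1+z)\ge1-2z+1.716z^2$. The function $T_1$ is convex, so it lies below its chord. The function $T_2/z^2$ is increasing, because
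$$\frac{1+\ell'}{\ell(\bar z)+\bar z}+\frac{|\ell'|}{\ell(0)}>3.$$
Evaluating at the endpoints gives the following bounds.

| $n$ | Upper bound on $T_1$ | Upper bound on $T_2$ | Lower bound on the right side of (9) |
|---|---|---|---|
| 6 | $0.6472-0.725z$ | $6.88z^2$ | $0.0302-0.211z-0.274z^2+3.43z^3$ |
| 7 | $0.5761-0.544z$ | $8.5z^2$ | $0.0639-0.268z-0.736z^2+4.968z^3$ |

The derivative of each cubic is convex and is negative at $0$ and at $\bar z$. So both cubics decrease on $[0,\bar z]$. Their values at $\bar z$ exceed $0.003$ and $0.02$, respectively. Hence $H>\theta\psi/2$. ∎

### Proof of Theorem 1.

Write $\tilde c(x)=c(\lambda x)$.

**(i)** Suppose a pure equilibrium is asymmetric, and choose $i,j$ as in Lemma 2. By the first order conditions, $\Delta$ is the slope of a chord of the convex nondecreasing function $\tilde c'$. Hence $\Delta\ge\tilde c''(x_j)\ge0$. Lemma 2 gives $\partial_j^2I_j>\tilde c''(x_j)$, which contradicts server $j$'s second order condition.

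**(ii)** The function $I_i=sx_iB_i/(1+sW)$ is smooth near $(1/N,\dots,1/N)$. By (5)–(7), as we approach this point,
$$\partial_iI_i\to1,\qquad\partial_i^2I_i\to2(N-\omega),\qquad\Delta\to G_1^0.$$
For $N=2,3,4,5$, the pairs $\big(2(N-\omega),\,G_1^0\big)$ are
$$(-1,\,1),\qquad(2/9,\,5/3),\qquad(25/16,\,19/8),\qquad(2.9792,\,3.112).$$
In each case $2(N-\omega)<G_1^0$ and $0<G_1^0<N$. Choose $\varepsilon>0$ such that $\partial_i^2I_i<G_1^0-\varepsilon$ on $[1/N,\,1/N+2\varepsilon]^N$.

Give one server $x=1/N+2\varepsilon'$ and the others $x=1/N+\varepsilon'$, where $0<2\varepsilon'<\varepsilon$. Let $p$ be the affine function with $p(x_i)=\partial_iI_i$ for all $i$ at this profile. As $\varepsilon'\to0$, its coefficients converge to those of $1+G_1^0(x-1/N)$. For small $\varepsilon'$, it is thus positive on $[0,\infty)$ and has slope above $G_1^0-\varepsilon$.

Define the effort cost by
$$\tilde c'(x)=p(x)+N\varepsilon^{-3}\big((x-1/N-\varepsilon)^+\big)^3.$$
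It satisfies the assumptions of Section 2. Each server's utility is stationary at her assigned rate and strictly concave on $(1/N,\,1/N+2\varepsilon]$. Beyond that interval it decreases, because $\tilde c'>N>\partial_iI_i$ by Lemma 1(c). The profile is an asymmetric equilibrium.

**(iii)** Put $\sigma=\mu/a>1$, $q_k=\prod_{l=0}^{k-1}(1-l/N)$ and $F(\sigma)=\sum_{k\ge1}kq_k\sigma^k$. With $s=\sigma-1$, we have $F=\sigma W_N'=N(1+sW_N)/\sigma=N/C_N(1/\sigma)$. So (2) reads
$$\mu^2c'(\mu)=a\Big(1-\frac1\sigma+\frac1{F(\sigma)}\Big).$$
The left side is strictly convex. It is enough to show that the right side is concave.

Let $S$ be a random variable with $\mathbb P(S=k)=kq_k\sigma^k/F$. Since $kq_k=N(q_k-q_{k+1})$, summation by parts gives, for $1\le k\le N$,
$$F\,\mathbb P(S\ge k)=Nq_k\sigma^k\Big[1+(\sigma-1)\sum_{l\ge1}\frac{q_{k+l}}{q_k}\sigma^{l-1}\Big].$$
The bracket is nonincreasing in $k$. Comparing with $k=1$ gives $\mathbb P(S\ge k)\le q_k\sigma^{k-1}$. Hence
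$$\mathbb E[S(S+1)]=2\sum_kk\,\mathbb P(S\ge k)\le2F/\sigma.$$
It follows that
$$\Big(\frac1F\Big)''=\frac{2(\mathbb ES)^2-\mathbb ES^2+\mathbb ES}{\sigma^2F}\le\frac{\mathbb E[S(S+1)]}{\sigma^2F}\le\frac2{\sigma^3}=\Big(\frac1\sigma\Big)''.$$
This is the required concavity. ∎

## PROOFS FROM SECTION 4

### Proof of Theorem 2.

We first record a bound on $W$. If $s$ is bounded below and $\max_lx_l=O(1/N)$, then $\log(1+v)\ge v-v^2/2$ gives
$$W\ge\int_0^\infty\exp\big(st-O(t^2/N)\big)\,dt.\tag{10}$$
So $W$ is exponentially large in $N$. At a symmetric profile $C_N=(1+s)/(1+sW)$, and $C_N$ is increasing in $u$. Thus $C_N$ is exponentially small, uniformly on $[0,\bar u]$, for each fixed $\bar u<1$.

**(i)** Since $\chi$ is concave and increasing, $\log u+\log\chi(u(1-u))$ is strictly concave. Its derivative at $1/2$ is positive. So the maximum defining $a^\star$ is attained at a unique point $u^\star\in(1/2,1)$.

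By uniform convergence, maximizers $u_N$ in the definition of $\Lambda_N$ tend to $u^\star$. The upper bound follows because $\chi$ is Lipschitz near $u^\star(1-u^\star)$ and $C_N(u_N)$ is exponentially small. The strict lower bound follows from $C_N(u^\star)>0$.

**(ii)** *Existence.* Fix $\bar u\in(u^\star,1)$ and let $N$ be large. If $\lambda\le\Lambda_N$, the intermediate value theorem gives a solution of (2) with $0<u\le u_N\le\bar u$. By [7, Theorem 4], such a solution is an equilibrium if and only if
$$c(\mu)-c(a)\le\frac{(1-u)q}{1+q},\qquad\text{where }q=1-u+\frac{C_N(u)}{N-1}.$$
We check this as in [7, Lemma 1]. Convexity and (2) give
$$c(\mu)-c(a)\le(1-u)h(\mu)\le(1-u)uq.$$
Moreover, $u(1+q)\le1$ as soon as $1/(N-1)\le(1-\bar u)^2$.

*Nonexistence.* Consider any equilibrium. By Lemma 1(c), we may differentiate under the conditional expectation. This gives
$$\mathbb E[D_i\mid\mu_i]=h(\mu_i)\quad\text{almost surely}.\tag{11}$$
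In particular, all rates are below $a^\dagger$.

Let $m\in(a,a^\dagger]$ be the largest essential supremum of the rates, and let server $i$ attain it. By (11), there are profiles in $(a,m]^N$ with $\mu_i$ arbitrarily close to $m$ and $D_i\ge h(\mu_i)$. By compactness, some profile in $[a,m]^N$ satisfies
$$\mu_i=m,\qquad D_i\ge h(m).\tag{12}$$
It has $s>0$, and Lemma 1 applies to it as well.

Suppose equilibria with $\lambda>\Lambda_N$ exist along a sequence $N\to\infty$. Then $a>a^\star$, so $m/a$ is bounded. Put $u=1-I_i$ at the profile (12). By Lemma 1(b), server $i$ has the largest throughput, so $um\ge a$. Lemma 1(c) now gives
$$a^\star<a\le um\le u\,\chi\big(u(1-u)+O(1/N)\big)\le a^\star+o(1).$$
Hence $u\to u^\star$ and $a/m\to u^\star$.

Raise the other servers' rates to $m$, one at a time. We show that $D_i$ increases along this path. For $j\ne i$,
$$\partial_jI_i=x_i\,\frac{G_0G_2-G_1^2+G_2Q+B_iQ^2}{Z^2}.$$
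The integrand of $G_0$, once normalized, is a mixture of unit-rate gamma densities with shapes between $1$ and $N-1$. Therefore
$$G_0G_2-G_1^2\ge G_0^2,\qquad G_1\le NG_0,\qquad G_2\le N^2G_0.$$
In particular, $I_i$ increases along the path, from $1-u$ to $1-a/m$. So $I_i\to1-u^\star\in(0,1/2)$ uniformly on the path.

By (1) and Lemma 1(b), $s\ge(a/m)I_i$. Thus $Q=O(1)$, and $Z$ is exponentially large by (10). Also
$$Z\le(1+Nx_i)(1+Nx_j)G_0+Q=O(G_0),$$
so $\partial_jI_i/x_i$ is bounded below by a positive constant. Using Lemma 1(a) and $B_j/Z=I_j/x_j\le N$, we get
$$\partial_jD_i\ge(1-2I_i)\,\partial_jI_i-x_i\,\frac{2Q^3+NQ^2}Z>0$$
for large $N$.

It follows that $D_i\ge h(m)$ at the symmetric profile $(m,\dots,m)$. With $v=a/m$, this says
$$h(m)\le v\big(1-v+C_N(v)/N\big).$$
Then $\lambda=Nvm\le\Lambda_N$, a contradiction.

**(iii)** Every equilibrium requires $a<a^\dagger$, so for large $\lambda$ it requires $N\ge N_0$. By (ii), no staffing level below $N^\lambda$ admits an equilibrium.

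By (i), $N^\lambda=\lambda/a^\star+O(1)$. At this level the equilibrium constructed above has $u\le\bar u$. Its mean queue length $C_{N^\lambda}(u)\,u/(1-u)$ is exponentially small in $\lambda$. Any larger staffing level costs at least $c_SN^\lambda+c_S$. Decreasing $\gamma$ if necessary completes the proof. ∎

## PROOFS FROM SECTION 5

### Proof of Lemma 3.

We may assume that $\delta$ is smaller than a constant depending on $\beta_1$, since otherwise the claim is trivial.

Let $p_k=\mathbb P(X=k)$. For $0\le k<N$, balancing the crossings between levels $k$ and $k+1$ gives $p_{k+1}=(1+z_k)p_k$. Here $1+z_k\ge0$, and $s-z_k$ is an average of sums $\sum_{l\in S}x_l$ over idle sets $S$ of size $k$.

By Cauchy–Schwarz, each such sum is within $\sqrt{kV}/N$ of $k(1+s)/N$. Since $\sqrt{kV}\le\delta(k+\sqrt N)$,
$$z_k=\frac{\beta\sqrt N-k+O\big(\delta(k+\sqrt N)\big)}N.$$
With $t=k/\sqrt N$, it follows that
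$$\sum_{l<k}z_l=\beta t-t^2/2+O\big(\delta(1+t)^2\big).$$
Using $1+z\le e^z$, we obtain $p_k/p_0=O(e^{-t^2/4})$ for all $k\ge0$.

For $l<k\le N/4$ we have $|z_l|\le1/2$, and $\sum_{l<k}z_l^2=O((1+t)^3/\sqrt N)$. Hence
$$\log(p_k/p_0)=\beta t-t^2/2+O\big(\delta(1+t)^3\big).$$
The inequality $|e^v-e^w|\le|v-w|\max(e^v,e^w)$ now gives
$$\big|p_k/p_0-e^{\beta t-t^2/2}\big|=O\big(\delta(1+t)^3e^{-t^2/4}\big).$$

The terms with $k>N/4$ have exponentially small sum. The function $e^{\beta t-t^2/2}$ is bounded and unimodal, so its sum over $k\ge0$ is $\sqrt NM(\beta)+O(1)$. Therefore $T:=\sum_{k\ge0}p_k/p_0$ satisfies $sT=\beta M(\beta)+O(\delta)$. The lemma follows from
$$\mathbb P(X\ge0)=\frac{sT}{1+sT},\qquad\mathbb P(X\le0)=\frac{1+s}{1+sT}.\qquad∎$$

### Proof of Theorem 3.

*Step 1: Preliminaries.* Define
$$f(\beta)=\alpha(\beta)/\beta,\qquad\Gamma(\beta)=(1+\kappa/2)\beta^2+1-\alpha(\beta).$$
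We show that both functions are convex.

The function $C_N$ is convex [12], and $C_N(1-\beta/\sqrt N)\to\alpha(\beta)$ [9]. So $\alpha$ is convex. Then $f$ is a product of positive decreasing convex functions, so it is convex, and $f'<0$.

For $\Gamma$, it suffices to show $\alpha''<2$. Write $M_k$ for the $k$th derivative of $M$. Then $M_1=1+\beta M=1/\alpha$ and $M_2=M+\beta M_1$. Cauchy–Schwarz gives $M_k^2\le M_{k-1}M_{k+1}$. Hence $M/M_1$ decreases from $b$, and
$$\alpha''=\frac{2M_2^2-M_1M_3}{M_1^3}\le\frac{M_2^2}{M_1^3}\le\frac{(\beta+b)^2}{1+b\beta+\beta^2}<2.$$
Here we used $M\ge b+\beta$, which follows from $M_1\ge1$.

Next, write $N=R+y\sqrt R$ and $g(a)=h(a)+a^2c''(a)/2$. We have $a=a^\dagger R/N$ and $a^\dagger h'(a^\dagger)=1+\kappa$. So, uniformly for bounded $y$,
$$(1-h(a))\sqrt N=(1+\kappa)y+O(R^{-1/2}),\qquad g(a)=1+\kappa/2+O(R^{-1/2}).\tag{13}$$

*Step 2: The upper bound.* Take $N$ and $\mu^\circ$ as in the theorem, and put $s=\beta^\circ/\sqrt N$. For $R\ge k_0^2$, the implied constants below do not depend on $k_0$.

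At the target profile, each server has utility $U^\circ=s/(1+s)-c(a+as)$. Taylor expansion and (13) give
$$N\big(U^\circ+c(a)\big)=1-\alpha(\beta^\circ)+(1+\kappa)\beta^\circ\big(y-Y(\beta^\circ)\big)+O(R^{-1/2}).$$

Suppose one server deviates to $m\in(a,\mu^\circ)$. She then receives every arrival that finds her idle, so equality holds in (3). The new profile has $\beta=\beta^\circ+O(1/N)$ and $\delta=O(N^{-1/2})$. By Lemma 3 and $c(m)\ge c(a)$, her utility $U$ satisfies
$$N\big(U+c(a)\big)\le1-\alpha(\beta^\circ)+O(R^{-1/2}),$$
uniformly in $m$. Since $y-Y(\beta^\circ)\ge k_0/\sqrt R$, a large enough constant $k_0$ makes every such deviation strictly unprofitable.

If she deviates to $m>\mu^\circ$, routing remains Random. By Lemma 1(c), $D_i<1\le h(m)$ when $m\ge a^\dagger$. When $\mu^\circ\le m<a^\dagger$, it gives $D_i\le1/4+O(1/N)<h(a)<h(m)$. Her utility is therefore strictly decreasing on $[\mu^\circ,\infty)$.

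The target profile is thus a strict equilibrium. By (4) and Lemma 3, its cost is $c_SR+K\sqrt R+O(1)$.

*Step 3: An aggregate incentive constraint.* For the lower bound, take any staffing level, policy and equilibrium with cost at most $c_SR+K\sqrt R$. For other choices there is nothing to prove. Then $y\le K/c_S$. From now on, $\mathbb E$ averages over the equilibrium rate vector.

Let $J_i=\liminf_{k\to\infty}I_i(a+1/k,\boldsymbol\mu_{-i})$. The equilibrium condition and Fatou's lemma give
$$\mathbb E[I_i\mid\mu_i]\ge c(\mu_i)-c(a)+\mathbb E[J_i\mid\mu_i].\tag{14}$$
In particular the rates are bounded, so the moments below are finite.

Put $d_i=\mu_i/a-1>0$. Since $c'''\ge0$,
$$(1+d_i)\big(c(\mu_i)-c(a)\big)\ge h(a)d_i+g(a)d_i^2.$$
By (1), $\sum_i(1+d_i)I_i=\sum_id_i=\beta\sqrt N$. Also $\sum_id_i^2=\beta^2+V$. Multiply (14) by $1+d_i$, take expectations and sum over $i$. With $\bar\beta=\mathbb E\beta$, this gives
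$$(1-h(a))\sqrt N\,\bar\beta\ \ge\ g(a)\,\mathbb E[\beta^2+V]+\mathbb E\sum_iJ_i.\tag{15}$$

*Step 4: A priori bounds.* Inequality (15) forces $h(a)<1$, that is, $y>0$. So $y$ is bounded and (13) applies.

Then (15) gives $\bar\beta^2\le\mathbb E[\beta^2+V]=O(\bar\beta)$. Hence $\bar\beta$, $\mathbb E\beta^2$ and $\mathbb EV$ are all $O(1)$, and
$$\mathbb E\delta\le N^{-1/2}+N^{-1/4}\sqrt{\mathbb EV}\longrightarrow0.\tag{16}$$

By Markov's inequality, the event $\{\beta\le2\bar\beta,\ \delta\le6\,\mathbb E\delta\}$ has probability at least $1/3$. On this event, (4) and Lemma 3 bound $L$ below by a positive constant times $\sqrt N/\bar\beta$. Our assumption on the cost gives $\mathbb EL=O(\sqrt R)$. Therefore $\bar\beta$ stays in a fixed compact subset of $(0,\infty)$.

*Step 5: Pointwise bounds.* Let $\tilde f$ and $\tilde\Gamma$ be the tangent lines of $f$ and $\Gamma$ at $\bar\beta$. We claim that every rate vector satisfies
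$$(1+\kappa/2)\beta^2+\sum_iJ_i\ge\tilde\Gamma(\beta)-O(\delta),\qquad \frac L{\sqrt N}\ge\tilde f(\beta)-O(\delta).\tag{17}$$

By Step 4, there is a constant $\beta_1$ such that $\tilde f(\beta)\le0$ and $\tilde\Gamma(\beta)\le\beta^2$ for $\beta>\beta_1$. Both claims are immediate in that range. So assume $\beta\le\beta_1$.

Lowering $\mu_i$ toward $a$ changes $d_i$ by at most $d_i\le s+\sqrt V$. This lowers $\beta$ by $O(\delta)$ and raises $\sqrt V$ by at most $s+\sqrt V$. Applying (3) and Lemma 3 to the new profile gives
$$J_i\ge\frac{1-\alpha(\beta)-O(\delta)}{N+1}.$$
The first claim follows because $\Gamma\ge\tilde\Gamma$.

Since $\alpha(\beta)\ge\alpha(\beta_1)$, equation (4) and Lemma 3 give
$$L/\sqrt N\ge f(\beta)\big(1-O(\delta)\big)^+.$$
The second claim follows because $f\ge\tilde f^+$ and $\tilde f$ is uniformly bounded above on $(0,\infty)$.

*Step 6: The lower bound.* Take expectations in (17), and combine the result with (13) and (15). We obtain
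$$(1+\kappa)\,y\,\bar\beta\ge\Gamma(\bar\beta)+\mathbb EV-O(\mathbb E\delta),\qquad \frac{\mathbb EL}{\sqrt R}\ge f(\bar\beta)-O(\mathbb E\delta).$$
Recall that $Y(\bar\beta)=\Gamma(\bar\beta)/((1+\kappa)\bar\beta)$ and $c_SY(\bar\beta)+c_Wf(\bar\beta)\ge K$. By (16), there are constants $k_1,k_2>0$ such that
$$c_SN+c_W\mathbb EL\ \ge\ c_SR+K\sqrt R+k_1v^2-k_2v-k_2,\qquad\text{where }v=R^{1/4}\sqrt{\mathbb EV}.$$
The quadratic in $v$ is bounded below by a constant. Hence $C^{\rm opt}(\lambda)\ge c_SR+K\sqrt R-O(1)$, which matches Step 2. ∎
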